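\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\La}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\conn}{\mathrm{conn}}
\newcommand{\p}{\mathsf p}
\newcommand{\sS}{\mathsf S}
\newcommand{\sV}{\mathsf V}
\newcommand{\sK}{\mathsf K}
\newcommand{\sE}{\mathsf E}
\newcommand{\hp}{\widehat\psi}

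\begin{document}

\title{Gaussian means and quasimaps twisted by the canonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the multi-trace means of the Gaussian matrix model, in all genera and for traces of arbitrary degrees, are descendant integrals over compact moduli spaces. These spaces parametrize quasimaps to the projective line in which one homogeneous coordinate is twisted by the log canonical bundle, so they compactify spaces of curves with a meromorphic differential. Their virtual classes give a geometric construction of the cohomological field theory of Gaussian means and discrete volumes. The quasimaps of lowest degree contribute the Euler class of the log tangent bundle, which explains why the constant term of a discrete volume is an Euler characteristic. We derive these results from a Givental-type decomposition that holds for every smooth projective toric variety and every twist: twisting leaves the $R$-matrix unchanged and multiplies the volume form of the mirror by a monomial.
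\end{abstract}

\section{Introduction}

The connected means of the Gaussian Unitary Ensemble count fat graphs. We write $\langle\prod_{i=1}^s\tr H^{k_i}\rangle_g^{\conn}$ for the number of connected fat graphs of genus $g$ with $s$ ordered vertices of valencies $k_1,\dots,k_s$ and one marked half-edge at each vertex. Such a graph has
\begin{equation}\label{faces}
d=\tfrac12(k_1+\dots+k_s)-(2g-2+s)
\end{equation}
boundary components, and it contributes $N^d$ to the mean over $N\times N$ matrices with weight $e^{-\tr H^2/2}$. Harer and Zagier \cite{HZ} used these numbers to compute the Euler characteristic $\chi(\M_{g,s})$. Norbury \cite{Nor} introduced the closely related discrete volumes $N_{g,s}(P_1,\dots,P_s)$, which are quasi-polynomials with constant term $\chi(\M_{g,s})$.

Andersen, Chekhov, Norbury and Penner \cite{ACNP1,ACNP2} expressed the means and the discrete volumes through a cohomological field theory (CohFT) of rank two; see also \cite{DNOPS,CLPS}. Its Frobenius manifold is the Hurwitz space $H_{0,(1,1)}$, a Legendre transform of the quantum cohomology of $\PP^1$ \cite{Dub}. They described the classes explicitly in genus zero. In higher genus they obtained them from the topological recursion \cite{Ey04} and the reconstruction of Givental and Teleman, by the method of \cite{DOSS}. This leaves a basic question. Most CohFTs of interest come from a moduli space with a virtual class. Which moduli space produces this one?

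In physics the same question asks for the A-model dual to the Gaussian matrix model. Gopakumar \cite{Gop} proposed the Gromov--Witten theory of $\PP^1$. Gopakumar and Pius \cite{GPi} found that the planar two- and three-point functions agree, but that the four-point functions do not. Giacchetto, Gopakumar and Mazenc \cite{GGM} recently gave a B-model dual for all one-matrix models. Its integrand is again obtained by reconstruction, and they expect it to be mirror to an A-model. When all $k_i$ are even, the means can also be written through cubic Hodge integrals \cite{DLYZ,BG}. We know of no earlier virtual class that yields all the means or the CohFT itself.

Our answer is as follows. For a pointed nodal curve $(C,p_1,\dots,p_s)$ put $\omega=\omega_C(p_1+\dots+p_s)$. Let $\Q_{g,s}(d)$ parametrize such curves together with a line bundle $L$ of degree $d\in\ZZ$ and two sections
\[
\varphi_0\in H^0(C,L),\qquad \varphi_1\in H^0(C,L\otimes\omega),
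\]
subject to quasimap stability. The ratio $\varphi_1/\varphi_0$ is a meromorphic differential, and its residue at $p_i$ defines a map $\ev_i$ to $\PP^1$. Let $h$ be the class of a point of $\PP^1$, and let $\hp_i$ be the cotangent class at $p_i$. We prove that, for $2g-2+s>0$,
\begin{equation}\label{main}
\Bigl\langle\prod_{i=1}^s\tr H^{k_i}\Bigr\rangle_g^{\conn}
=\int_{[\Q_{g,s}(d)]^{\vir}}\ \prod_{i=1}^s k_i!\,\hp_i^{\,k_i-1}\,\ev_i^*h ,
\end{equation}
with $d$ given by (\ref{faces}). Thus Gopakumar's dictionary between traces and descendants becomes exact once the target is twisted by $\omega$. The Novikov variable is the size $N$ of the matrix.

The push-forwards of the virtual classes to $\Mb_{g,s}$ form the CohFT of \cite{ACNP1,ACNP2}. The degree $d$ may be negative. Its least value is $2-2g-s$, and there the moduli space is $\Mb_{g,s}$ itself, with the log tangent bundle as obstruction bundle. The Gauss--Bonnet formula for $\chi(\M_{g,s})$, which was the starting point of \cite{GLN}, is therefore the lowest term of the theory.

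We deduce (\ref{main}) from a general theorem. Let $X$ be any smooth projective toric variety, and twist its $j$th homogeneous coordinate by $\omega^{\rho_j}$, with arbitrary integers $\rho_j$. We compute the resulting CohFT in all genera. Its $R$-matrix does not depend on $\rho$. Its vertex weights are the stationary phase series of the mirror of $X$ with the volume form multiplied by $\prod_jX_j^{\rho_j}$. For $\PP^1$ we obtain the topological recursion on the curves $x=t+q/t$, $dy=t^{\rho-1}dt$. The case $\rho=0$ is the Norbury--Scott conjecture \cite{NS}, proved in \cite{DOSS}, and the case $\rho=1$ is (\ref{main}). This accounts for the resemblance between the two spectral curves that was observed in \cite{ACNP2}.

The moduli problem is a gauged linear sigma model in the sense of Fan, Jarvis and Ruan \cite{FJR}, with R-charges $\rho_j$ and zero superpotential; see also \cite{CJR}. That R-charges change the volume form of the mirror goes back, in physics, to Hori and Vafa \cite{HV}. Our localization follows the untwisted calculations of \cite{Giv01,MOP,CK17}, and the summation over base points adapts a device from \cite{PP,Jan}. What is new is the dependence on the twist in all genera and the identification with the Gaussian model.

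The paper is organized as follows. In Sec.~\ref{s:moduli} we construct the moduli spaces. In Sec.~\ref{s:graph} we prove the decomposition for toric varieties (Theorem~\ref{th:graph}). In Sec.~\ref{s:line} we specialize to $\PP^1$ and compare with the topological recursion (Theorem~\ref{th:TR}). In Sec.~\ref{s:gauss} we prove (\ref{main}), identify the CohFT, and express the discrete volumes through it (Theorems~\ref{th:gauss} and~\ref{th:volumes}).

\section{Twisted quasimaps}\label{s:moduli}

\subsection{The moduli spaces}

Let $\mathbb G=(\CC^*)^m$ act on $\CC^r$ by characters $D_1,\dots,D_r$, and let $\theta$ be a further character. We assume that $\mathbb G$ acts freely on the $\theta$-semistable locus and that $X=\CC^r/\!/_\theta\mathbb G$ is nonempty and projective. There are then no nonconstant invariant monomials, so some cocharacter $\nu$ has $\nu_j:=\nu(D_j)>0$ for all $j$. For a principal $\mathbb G$-bundle $P$ we write $L_j$ and $L_\theta$ for the line bundles associated with $D_j$ and $\theta$. The degree of $P$ is a cocharacter $\beta$, with $\beta(D_j)=\deg L_j$.

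\begin{definition}
Let $\rho\in\ZZ^r$, and suppose that $2g-2+s>0$ or $(g,s)=(0,2)$. A \emph{twisted quasimap} consists of a connected nodal $s$-pointed curve $C$ of genus $g$, a principal $\mathbb G$-bundle $P$ on $C$, and sections $\varphi_j\in H^0(C,L_j\otimes\omega^{\rho_j})$, such that:
\begin{itemize}
\item[(i)] $\varphi=(\varphi_1,\dots,\varphi_r)$ is unstable at only finitely many points (the \emph{base points}), none of which is a node or a marked point;
\item[(ii)] on each component of $C$, either $\deg\omega>0$, or $\deg\omega=0$ and $\deg L_\theta>0$.
\end{itemize}
We denote the stack of twisted quasimaps of degree $\beta$ by $\Q^\rho_{g,s}(\beta)$.
\end{definition}

Condition (i) makes sense because the unstable locus is preserved by the torus $T=(\CC^*)^r$ that scales the coordinates. A component with $\deg\omega=0$ is a rational curve with two special points, and we call it a \emph{bridge}. The residue trivializes $\omega$ at $p_i$, so we have $T$-equivariant evaluation maps $\ev_i$ to $X$. For $2g-2+s>0$, contracting the bridges gives a map $\p:\Q^\rho_{g,s}(\beta)\to\Mb_{g,s}$, and $\omega$ is pulled back from the stable curve.

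\begin{proposition}\label{pr:proper}
The stack $\Q^\rho_{g,s}(\beta)$ is a proper Deligne--Mumford stack. It carries a $T$-equivariant virtual class of dimension
\begin{equation}\label{vdim}
(3-\dim X)(g-1)+s+\sum_j\bigl(\beta(D_j)+\rho_j(2g-2+s)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
For $\rho=0$ this is proved in \cite{CK10}. If $(g,s)=(0,2)$, the residue at $p_1$ trivializes $\omega$, and we are in that case.

Otherwise choose $n$ with $n\nu_j-\rho_j\ge3$ for all $j$. The bundle $\omega^{n\nu_j-\rho_j}$ is very ample on stable curves. \'Etale locally on $\Mb_{g,s}$ it therefore has a section $f_j$ that vanishes on no component, and at no node or marked point, of any fibre. The zero scheme $Z_j$ of $f_j$ is finite and flat over the base. It lies in the locus where contracting bridges is an isomorphism. Consider the map
\[
(P,\varphi_j)\longmapsto\bigl(P\otimes\nu_*\omega^{n},\ f_j\varphi_j\bigr).
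\]
It adds base points only along the $Z_j$ and changes nothing on bridges, so it respects (i) and (ii). It identifies twisted quasimaps of degree $\beta$ with those untwisted quasimaps of degree $\beta+n(2g-2+s)\nu$ whose $j$th section vanishes on $Z_j$ for every $j$. This is a closed condition, and the first claim follows.

The stack of pairs $(C,P)$ is smooth of dimension $(3+m)(g-1)+s$. Over it, $\Q^\rho_{g,s}(\beta)$ is open in the stack of sections of $\bigoplus_jL_j\otimes\omega^{\rho_j}$. Hence the dual of $R\pi_*\bigoplus_jL_j\otimes\omega^{\rho_j}$ is a relative perfect obstruction theory \cite{CL}, where $\pi$ is the universal curve. Riemann--Roch gives (\ref{vdim}).
\end{proof}

The proof also shows that, for fixed $(g,s)$, only finitely many degrees occur below any bound on $\beta(\theta)$. We work with series in monomials $q^\beta$ that have this finiteness property. Their coefficients lie in the algebraic closure of $\mathbb Q(u_1,\dots,u_r)$, where $u_j$ is the $T$-weight of $\varphi_j$. For $\gamma_i\in H_T^*(X)$ we define
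\begin{equation}\label{defI}
I^\rho_{g,s}(\gamma_1,\dots,\gamma_s)=\sum_\beta q^\beta\,\p_*\Bigl([\Q^\rho_{g,s}(\beta)]^{\vir}\cap\prod_i\ev_i^*\gamma_i\Bigr).
\end{equation}
We write $\hp_i$ for cotangent classes before contracting bridges, and $\psi_i$ for those on $\Mb_{g,s}$. We extend $I^\rho_{g,s}$ linearly over polynomials in $\psi_i$ in the $i$th argument.

\subsection{Chains of bridges}

The spaces $\Q_{0,2}(\beta)$ do not depend on $\rho$. Put $\langle\,\cdot\,,\cdot\,\rangle=\sum_{\beta\ne0}q^\beta\int_{[\Q_{0,2}(\beta)]^{\vir}}$. Let $\phi_\alpha$ and $\phi^\alpha$ be dual bases of $H_T^*(X)$ for the Poincar\'e pairing $(\cdot,\cdot)$. Define
\[
\sS(\gamma,\gamma';z)=(\gamma,\gamma')+\Bigl\langle\frac{\gamma}{z-\hp},\gamma'\Bigr\rangle,\qquad
\sV(\gamma,\gamma';z,w)=\frac{(\gamma,\gamma')}{z+w}+\Bigl\langle\frac{\gamma}{z-\hp},\frac{\gamma'}{w-\hp}\Bigr\rangle .
\]
By localization, each $q$-coefficient is a rational function of $z$ and $w$. We use the standard identity \cite{CK17}
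\begin{equation}\label{VSS}
(z+w)\,\sV(\gamma,\gamma';z,w)=\sum_\alpha\sS(\gamma,\phi_\alpha;z)\,\sS(\gamma',\phi^\alpha;w).
\end{equation}
It expresses the fact that $\hp_1+\hp_2$ is the divisor of nodal chains.

\section{The Givental-type decomposition}\label{s:graph}

\subsection{The graph sum}

A fixed point $a\in X^T$ is labelled by the set $a\subset\{1,\dots,r\}$ of its nonzero coordinates. The characters $D_i$, $i\in a$, form a basis, and $\theta$ lies in the interior of their cone. For $j\notin a$ we write
\[
D_j=\sum_{i\in a}n_{ji}D_i,\qquad
\lambda_j=u_j-\sum_{i\in a}n_{ji}u_i,\qquad
l_j=\rho_j-\sum_{i\in a}n_{ji}\rho_i .
\]
The $\lambda_j$ are the tangent weights at $a$, and we put $e_a=\prod_{j\notin a}\lambda_j$. We define monomials $q_i$ by $q^\beta=\prod_{i\in a}q_i^{\beta(D_i)}$. All these data depend on $a$. We write $[a]\in H^*_T(X)$ for the class of the fixed point.

Let $B_n(l)$ be the Bernoulli polynomials. We use the Stirling series
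\begin{equation}\label{stirling}
G_l(z;\lambda)=\lambda^{l-1/2}\exp\Bigl(\sum_{n\ge1}\frac{(-1)^{n+1}B_{n+1}(l)}{n(n+1)}\,\frac{z^n}{\lambda^n}\Bigr),
\qquad G_{l+1}=(\lambda+lz)\,G_l .
\end{equation}
For $d\in\ZZ_{\ge0}^a$ put $n_j(d)=\sum_in_{ji}d_i$, and set
\begin{equation}\label{Phi}
\Phi_a^\rho(z)=e^{c_a/z}\sum_{d}\ \prod_{i\in a}\frac{q_i^{\,d_i+\rho_i}}{d_i!\,(-z)^{d_i}}\ \prod_{j\notin a}G_{l_j-n_j(d)}(z;\lambda_j).
\end{equation}
Here $c_a$ is the unique series in the $q_i$, without constant term, for which $\Phi^\rho_a$ contains no negative powers of $z$. Lemma~\ref{lm:light} below shows that $c_a$ exists and does not depend on $\rho$. With $G_a(z)=\prod_{j\notin a}G_0(z;\lambda_j)$, we define
\begin{equation}\label{RE}
R_a(\gamma;z)=G_a(z)\,e^{c_a/z}\,\sS([a],\gamma;-z),\qquad
\sE_{ab}(z,w)=\frac{\delta_{ab}-\sum_\alpha R_a(\phi_\alpha;z)R_b(\phi^\alpha;w)}{z+w},
\end{equation}
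expanded at $z=w=0$. These series do not depend on $\rho$.

For a power series $\Phi=\Phi(0)\exp(\sum_{n\ge1}f_nz^n)$ we put
\[
\sK(\Phi)=\Phi(0)^{-(2g-2+s)}\exp\Bigl(-\sum_{n\ge1}f_n\kappa_n\Bigr)\in H^*(\Mb_{g,s}),
\qquad \kappa_n=\pi_*c_1(\omega)^{n+1}.
\]
This class is multiplicative in $\Phi$. On a boundary stratum it restricts to the product of the same classes over the components.

\begin{theorem}\label{th:graph}
The series $R_a$ and $\sE_{ab}$ are power series. For every $\rho\in\ZZ^r$ and $2g-2+s>0$,
\begin{equation}\label{graph}
I^\rho_{g,s}(\gamma_1,\dots,\gamma_s)=\sum_\Gamma\frac{1}{|\Aut\Gamma|}\,\iota_{\Gamma*}\Bigl[\prod_{\mathrm{vertices}}\sK(\Phi_a^\rho)\prod_{\mathrm{edges}}\sE_{ab}(\psi,\psi')\prod_{i=1}^sR_a(\gamma_i;\psi_i)\Bigr].
\end{equation}
The sum is over stable graphs of type $(g,s)$ with vertices coloured by $X^T$. The map $\iota_\Gamma$ is the gluing map, and $a,b$ are the colours of the relevant vertices. Moreover, as series in the $w_i^{-1}$,
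\begin{equation}\label{desc}
\sum_\beta q^\beta\p_*\Bigl([\Q^\rho_{g,s}(\beta)]^{\vir}\cap\prod_i\frac{\ev_i^*\gamma_i}{w_i-\hp_i}\Bigr)
=I^\rho_{g,s}\Bigl(\dots,\ \frac{\sum_\alpha\sS(\gamma_i,\phi^\alpha;w_i)\,\phi_\alpha}{w_i-\psi_i},\ \dots\Bigr).
\end{equation}
\end{theorem}

The right side of (\ref{graph}) is the Givental action of a symplectic matrix on the direct sum of the rank one theories $\sK(\Phi^\rho_a)$. Hence $I^\rho$ is a CohFT for the Poincar\'e pairing, and its $R$-matrix is that of the untwisted theory. If a class $v\in H^*_T(X)$ satisfies $R_a(v;z)=\Phi^\rho_a(z)$ for all $a$, then the action is the unit-preserving one, and $v$ is a flat unit. We refer to \cite[Sec.~2]{PPZ} for both facts.

\begin{remark}
The series (\ref{Phi}) arises on expanding in $q$ the mirror integral
\[
\int\exp\Bigl(-\frac1z\sum_{j=1}^r(X_j-u_j\log X_j)\Bigr)\prod_{j=1}^rX_j^{\rho_j}\prod_{j\notin a}\frac{dX_j}{X_j},
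\qquad X_i=q_i\prod_{j\notin a}X_j^{-n_{ji}}\quad(i\in a).
\]
Each term is a product of Gamma functions, and we replace these by their Stirling series. In this sense Theorem~\ref{th:graph} is a mirror theorem in all genera for the volume form $\prod X_j^{\rho_j}\,d\log X$. We give the details for $\PP^1$ in Lemma~\ref{lm:laplace}.
\end{remark}

\subsection{Summing over base points}

Fix $a\in X^T$. Let $\Mb_{g,s|d}$ be Hassett's space \cite{Has} of curves with $s$ ordinary marked points and with $d_i$ labelled points of infinitesimal weight for each $i\in a$. These \emph{light points} may collide with each other, but they avoid the nodes and the $p_i$. They do not enter the definition of $\omega$. Let $Y_i$ be the divisor of the light points of type $i$, and put
\[
A_d=\prod_{j\notin a}e_T\Bigl(R\pi_*\,\omega^{l_j}\bigl({\textstyle\sum_i}n_{ji}Y_i\bigr)\otimes\lambda_j\Bigr)^{-1},\qquad F_d=A_d/A_0 .
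\]
Here $A_0$ is the same expression without the $Y_i$. It is pulled back from $\Mb_{g,s}$ when $2g-2+s>0$, and it equals $1/e_a$ when $(g,s)=(0,2)$. We abbreviate $q^d/d!=\prod_iq_i^{d_i}/d_i!$ and $|d|=\sum_id_i$, and we set
\[
J_a(z)=\sum_d\frac{q^d}{d!\,(-z)^{|d|}}\prod_{j\notin a}\frac{G_{l_j-n_j(d)}(z;\lambda_j)}{G_{l_j}(z;\lambda_j)} .
\]
Then
\begin{equation}\label{split}
\Phi_a^\rho=\prod_{i\in a}q_i^{\rho_i}\cdot\prod_{j\notin a}G_{l_j}(z;\lambda_j)\cdot e^{c_a/z}J_a .
\end{equation}

\begin{lemma}\label{lm:light}
There is a series $c_a$, independent of $\rho$, such that $e^{c_a/z}J_a$ is an invertible power series in $z$. For $2g-2+s>0$ and any power series $f$,
\begin{equation}\label{light1}
\sum_d\frac{q^d}{d!}\,\p_*\bigl(F_d\,f(\hp_1,\dots,\hp_s)\bigr)
=\sK\bigl(e^{c_a/z}J_a\bigr)\Bigl[f(\psi_1,\dots,\psi_s)\prod_ie^{c_a/\psi_i}\Bigr]_+ ,
\end{equation}
where $[\,\cdot\,]_+$ deletes the monomials with a negative exponent. For $(g,s)=(0,2)$,
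\begin{equation}\label{light2}
\sum_{d\ne0}\frac{q^d}{d!}\int_{\Mb_{0,2|d}}\frac{F_d}{(z-\hp_1)(w-\hp_2)}=\frac{e^{c_a/z+c_a/w}-1}{z+w}.
\end{equation}
\end{lemma}

\begin{proof}
Number the light points $y_1,\dots,y_{|d|}$, and put $n_{j\mu}=n_{ji}$ if $y_\mu$ has type $i$. Let $\eta_\mu=y_\mu^*c_1(\omega)$, and let $\Delta_{\mu'\mu}$ be the divisor $y_{\mu'}=y_\mu$. We have $y_\mu^*c_1(\mathcal O(y_\mu))=-\eta_\mu$. Adding the points to the line bundle one at a time gives
\begin{equation}\label{Fd}
F_d=\prod_{j\notin a}\ \prod_\mu\ \prod_{k=1}^{n_{j\mu}}\Bigl(\lambda_j+(l_j-k)\eta_\mu+\sum_{\mu'<\mu}n_{j\mu'}\Delta_{\mu'\mu}\Bigr)^{-1}.
\end{equation}
For $n<0$, a product $\prod_{k=1}^n$ means the inverse of $\prod_{k=n+1}^0$.

Expand (\ref{Fd}) as a formal series in the symbols $\eta_\mu$ and $\Delta_{\mu'\mu}$. Each monomial determines a graph on the light points, whose edges are the $\Delta$'s that occur. If we set to zero all $\Delta$'s between a subset and its complement, (\ref{Fd}) factors into the two analogous products. Hence $F_d$ is a sum over set partitions of the light points. The term of a partition is the product, over its blocks $B$, of the connected part of (\ref{Fd}) for $B$.

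The small diagonal $\Delta_B$ is the transverse intersection of the $\Delta_{\mu'\mu}$ along any spanning tree of $B$. On it, all $\eta_\mu$ with $\mu\in B$ restrict to one class $\eta_B$, and all $\Delta_{\mu'\mu}$ within $B$ restrict to $-\eta_B$. So the connected part for $B$ equals $\Delta_B\,c_B(\eta_B)$. Here $c_B$ is the power series for which $(-z)^{|B|-1}c_B(z)$ is the value of the connected part at $\eta_\mu=z$, $\Delta_{\mu'\mu}=-z$.

Under this substitution (\ref{Fd}) telescopes, by (\ref{stirling}), to $\prod_jG_{l_j-n_j(d)}/G_{l_j}$. Induction on $|B|$ now shows that $c_B$ depends only on the numbers $d_i$ of points of each type in $B$. Call it $c_d$, and put $c(z)=\sum_{d\ne0}c_d(z)\,q^d/d!$. The exponential formula gives
\begin{equation}\label{expc}
J_a(z)=\exp\bigl(-c(z)/z\bigr).
\end{equation}
We take $c_a=c(0)$. The constant $c_B(0)$ comes from connected monomials of the least possible degree $|B|-1$. These contain no $\eta_\mu$, so by (\ref{Fd}) their coefficients do not involve $l_j$. This proves the first assertion.

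The intersection of the $\Delta_B$ over the blocks of a partition is a Hassett space with one light point for each block. The left side of (\ref{light1}) therefore equals
\begin{equation}\label{blocks}
\sum_{n\ge0}\frac1{n!}\,\p_*\Bigl(f(\hp)\prod_{\mu=1}^nc(\eta_\mu)\Bigr),
\end{equation}
where the $n$th term is pushed forward from $\Mb_{g,s|n}$.

The map $\pi$ that forgets $y_n$ is the universal curve. The classes $\eta_\mu$ with $\mu<n$ are pulled back by $\pi$, and $\eta_n=c_1(\omega)$. We have $\hp_i=\pi^*\hp_i+\delta_i$, where the $\delta_i$ are the disjoint sections given by the $p_i$, and $\eta_n\delta_i=0$. Hence
\[
\pi_*\bigl(\eta_n^{k+1}f\bigr)=\kappa_k\,f\quad(k\ge0),\qquad
\pi_*f=\Bigl[f\sum_i\hp_i^{-1}\Bigr]_+ ,
\]
and $\kappa_k$ is pulled back from $\Mb_{g,s}$. Write $(c(z)-c_a)/z=\sum_kb_kz^k$. Each light point then acts on $f$ by the operator $\sum_kb_k\kappa_k+c_a\sum_i[\psi_i^{-1}\,\cdot\,]_+$, and (\ref{blocks}) is its exponential applied to $f$. By (\ref{expc}), $\sum_kb_kz^k=-\log(e^{c_a/z}J_a)$. This gives (\ref{light1}).

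For $(g,s)=(0,2)$ all $\eta_\mu$ vanish and $\Mb_{0,2|1}$ is a point. The same argument gives the sum $\sum_{n\ge1}\frac{c_a^n}{n!}\frac{(1/z+1/w)^{n-1}}{zw}$, which is (\ref{light2}).
\end{proof}

\subsection{The twisted Hodge classes}

\begin{lemma}\label{lm:hodge}
On $\Mb_{g,s}$ we have
\[
A_0=\sum_\Gamma\frac{1}{|\Aut\Gamma|}\,\iota_{\Gamma*}\Bigl[\prod_{\mathrm{vertices}}\sK\Bigl(\prod_{j\notin a}G_{l_j}\Bigr)\prod_{\mathrm{edges}}\frac{1-e_aG_a(\psi)G_a(\psi')}{\psi+\psi'}\prod_{i=1}^sG_a(\psi_i)\Bigr],
\]
where the sum is over uncoloured stable graphs.
\end{lemma}

\begin{proof}
The complex $U=R\pi_*\omega^l$ has rank $(l-\frac12)(2g-2+s)+\frac s2$. Mumford's formula, in the form given by Chiodo \cite{Chi}, states that for $n\ge1$
\[
(n+1)!\,\mathrm{ch}_n(U)=B_{n+1}(l)\,\kappa_n-B_{n+1}(0)\Bigl(\sum_i\psi_i^n-\frac12\,\iota_*\frac{\psi^n-(-\psi')^n}{\psi+\psi'}\Bigr).
\]
Here $\iota$ is the double cover of the boundary that orders the two branches at a node. We substitute this in
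\[
e_T(U\otimes\lambda)^{-1}=\lambda^{-\mathrm{rk}\,U}\exp\sum_{n\ge1}(-1)^n(n-1)!\,\lambda^{-n}\,\mathrm{ch}_n(U)
\]
and multiply over $j\notin a$. With the odd series $\ell(z)=\log(G_a(z)/G_a(0))$, the result is
\[
A_0=\sK\Bigl(\prod_jG_{l_j}\Bigr)\prod_iG_a(\psi_i)\,\exp\Bigl(-\frac12\,\iota_*\frac{\ell(\psi)+\ell(\psi')}{\psi+\psi'}\Bigr).
\]
The normal bundle of $\iota$ has class $-\psi-\psi'$. So the last factor expands as the sum over stable graphs with edge weight $(1-e^{\ell(\psi)+\ell(\psi')})/(\psi+\psi')$. Finally, $G_a(0)^2=1/e_a$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:graph}}

We apply virtual localization \cite{GP,CKL} to the left side of (\ref{desc}).

\smallskip\noindent\emph{The fixed loci.} A component with $\deg\omega>0$ has finitely many automorphisms. A $T$-fixed twisted quasimap therefore contracts it, away from base points, to a fixed point of $X$. A bridge is either contracted or is a \emph{link}. By a link we mean a cover of the closure of a one-dimensional orbit, with no base points, that is ramified only at the two special points.

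Call a maximal connected contracted subcurve a \emph{vertex} if it is not a chain of bridges. The rest of the curve consists of chains of bridges, which meet the vertices in links. Each chain joins two vertices, possibly equal, or joins a vertex to a marked point. Thus a fixed locus determines a coloured stable graph $\Gamma$, and $\p$ factors on it through $\iota_\Gamma$. Each edge of $\Gamma$ carries a nonempty chain, and each leg carries a possibly empty chain.

On a chain, $\omega$ is trivialized by the residue and has weight zero. So the chain has the same moduli and the same normal weights as in $\Q_{0,2}$. The two residues at a node differ by a sign. This changes the gluing by an element of $T$ and has no effect on classes.

On a vertex of colour $a$ and type $(g_v,s_v)$ we have $\varphi_j=0$ for $j\notin a$. For $i\in a$, the section $\varphi_i$ identifies $L_i\otimes\omega^{\rho_i}$ with $\mathcal O(Y_i)$, where $Y_i$ is an effective divisor of some degree $d_i$. Then
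\[
L_j\otimes\omega^{\rho_j}=\omega^{l_j}\bigl({\textstyle\sum_i}n_{ji}Y_i\bigr)\qquad(j\notin a),
\]
and conditions (i) and (ii) become Hassett stability. The fixed part of the obstruction theory, relative to the stack of curves, is the vector bundle $\bigoplus_i\pi_*\mathcal O_{Y_i}(Y_i)$, so there are no fixed obstructions. The vertex therefore contributes the class $A_d$ on $\Mb_{g_v,s_v|d}$, with the weight
\begin{equation}\label{novikov}
\frac{q^d}{d!}\prod_{i\in a}q_i^{-\rho_i(2g_v-2+s_v)} .
\end{equation}
A node between the vertex and a link contributes $e_a/(\varpi-\hp)$, where $\varpi$ is the tangent weight of the link at the node.

We sum over $d$ by (\ref{light1}). This gives the factor $A_0\,\sK(e^{c_a/z}J_a)$ on $\Mb_{g_v,s_v}$. It also makes the replacements
\begin{equation}\label{flags}
\frac{e_a}{\varpi-\hp}\longmapsto\frac{e_a\,e^{c_a/\varpi}}{\varpi-\psi},\qquad
\frac{\gamma|_a}{w-\hp}\longmapsto\frac{\gamma|_a\,e^{c_a/w}}{w-\psi}
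\end{equation}
at a node with a link and at a marked point lying on the vertex, respectively.

\smallskip\noindent\emph{The chains.} Now localize $\sV([a],\gamma;z,w)$ in the same way. Consider first the fixed loci that contain a link. The first marked point is followed by a possibly empty contracted chain of colour $a$, and then by a link with tangent weight $\varpi$. By (\ref{light2}), this end of the curve contributes
\[
\frac{e_a}{z+\varpi}+e_a\,\frac{e^{c_a/z+c_a/\varpi}-1}{z+\varpi}=\frac{e_a\,e^{c_a/z+c_a/\varpi}}{z+\varpi}.
\]
The loci without links, together with the term $([a],\gamma)/(z+w)$, contribute $\gamma|_a\,e^{c_a/z+c_a/w}/(z+w)$. If we put $z=-\psi$ and multiply by $e^{c_a/\psi}$, these two expressions become the right sides of (\ref{flags}).

It follows that the sum over all chains on a leg is
\begin{equation}\label{leg}
e^{c_a/\psi}\,\sV([a],\gamma;-\psi,w).
\end{equation}
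On an edge we apply the same comparison at both ends and omit the loci without links. The sum over all chains is then
\begin{equation}\label{edge}
e^{c_a/\psi+c_b/\psi'}\,\sV([a],[b];-\psi,-\psi')+\frac{\delta_{ab}\,e_a}{\psi+\psi'} .
\end{equation}
By construction, (\ref{leg}) and (\ref{edge}) are power series in $\psi$ and $\psi'$. The coefficient of $w^{-1}$ in (\ref{leg}) is $R_a(\gamma;\psi)/G_a(\psi)$, so $R_a$ is a power series.

\smallskip\noindent\emph{The sum.} We expand $A_0$ at each vertex by Lemma~\ref{lm:hodge}. This multiplies each leg and each end of an edge by $G_a(\psi)$. It also creates new edges between vertices of equal colour. By (\ref{split}) and (\ref{novikov}), every vertex of the resulting graph has weight $\sK(\Phi_a^\rho)$. By (\ref{VSS}), a leg has weight
\[
\frac{\sum_\alpha R_a(\phi_\alpha;\psi)\,\sS(\gamma,\phi^\alpha;w)}{w-\psi}.
\]
An edge of the resulting graph is either an old edge or a new one. Adding the two weights and using (\ref{VSS}) again, we get
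\[
\frac{\delta_{ab}e_aG_a(\psi)G_a(\psi')-\sum_\alpha R_a(\phi_\alpha;\psi)R_b(\phi^\alpha;\psi')}{\psi+\psi'}
+\delta_{ab}\,\frac{1-e_aG_a(\psi)G_a(\psi')}{\psi+\psi'}=\sE_{ab}(\psi,\psi').
\]
In particular $\sE_{ab}$ is a power series. The coefficient of $\prod_iw_i^{-1}$ in the graph sum is (\ref{graph}), and the full graph sum is then (\ref{desc}). \qed

\section{The projective line and the topological recursion}\label{s:line}

We take $X=\PP^1$ with coordinates $\varphi_0,\varphi_1$, twists $(0,\rho)$ and weights $(0,u)$. We denote by $+$ the fixed point $\varphi_1=0$ and by $-$ the fixed point $\varphi_0=0$. Their tangent weights are $\lambda_\pm=\pm u$. Put $h=[+]$, so that $h|_+=u$ and $h|_-=0$. Formula (\ref{Phi}) becomes
\begin{equation}\label{PhiP1}
\Phi_+^\rho=e^{c_+/z}\sum_{d\ge0}\frac{q^d\,G_{\rho-d}(z;u)}{d!\,(-z)^d},\qquad
\Phi_-^\rho=e^{c_-/z}\sum_{d\ge0}\frac{q^{d+\rho}\,G_{-\rho-d}(z;-u)}{d!\,(-z)^d}.
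\end{equation}

The untwisted two-pointed quasimap invariants of $\PP^1$ coincide with its Gromov--Witten invariants \cite{MOP,CK17}. Givental's formula \cite{Giv96} and the divisor equation therefore give
\begin{equation}\label{SP1}
\sS([a],1;z)=\sum_{d\ge0}\frac{q^d}{d!\,z^d\prod_{k=1}^d(\lambda_a+kz)},\qquad
\sS([a],h;z)=\bigl(h|_a+zq\partial_q\bigr)\sS([a],1;z).
\end{equation}
Comparing (\ref{RE}) with (\ref{PhiP1}), and using the recursion in (\ref{stirling}), we find
\begin{equation}\label{RP1}
R_a(1;z)=\Phi_a^0(z),\qquad R_a(h;z)=\Phi_a^1(z).
\end{equation}

\subsection{Laplace transforms}

Let $t_a$ be a nondegenerate critical point of a function $x(t)$, and choose a local coordinate $\zeta$ with $x=x(t_a)+\zeta^2/2$. For a form $\vartheta=\sum_n\vartheta_n\zeta^nd\zeta$ that is holomorphic at $t_a$, we put
\[
\La_a[\vartheta]=\sum_{n\ge0}(2n-1)!!\,\vartheta_{2n}\,z^n .
\]
This is the asymptotic series of $(2\pi z)^{-1/2}\int e^{-\zeta^2/2z}\vartheta$. Note that $\La_a[dx]=0$, and that $\La_a$ changes sign with $\zeta$.

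\begin{lemma}\label{lm:laplace}
Let $x=t+q/t-u\log t$, with critical points $t_+=u+O(q)$ and $t_-=-q/t_+$. For a suitable sign of $\zeta$ at each of them, and for all $\rho\in\ZZ$,
\[
\Phi^\rho_\pm=\La_\pm[t^{\rho-1}dt].
\]
\end{lemma}

\begin{proof}
Take $u>0$ and let $x_0=t-u\log t$. Stirling's formula for $\Gamma(u/z+l)$ says that $G_l(z;u)$ is the transform of $t^{l-1}dt$ at the critical point $t=u$ of $x_0$. Consider
\[
(2\pi z)^{-1/2}\int e^{-(x(t)-x_0(u))/z}\,t^{\rho-1}dt
\]
over a small interval around $u$. As $z\to+0$, this integral has the expansion
\[
e^{-(x(t_+)-x_0(u))/z}\,\La_+[t^{\rho-1}dt].
\]
The expansion is uniform for small real $q$ and may be differentiated in $q$. On the other hand, differentiating under the integral sign at $q=0$ shows that its Taylor series in $q$ is the first sum in (\ref{PhiP1}). The uniqueness of $c_+$ gives $c_+=x(t_+)-x_0(u)$, and the claim for $\Phi_+^\rho$ follows. It is an identity of algebraic functions of $u$, so it holds for all $u\ne0$.

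The substitution $t\mapsto q/t$ changes $u$ to $-u$ in $x$, up to an additive constant. It changes $t^\rho\,dt/t$ to $-q^\rho t^{-\rho}\,dt/t$. This gives the claim for $\Phi^\rho_-$.
\end{proof}

We can now set $u=0$ in Theorem~\ref{th:graph}. By (\ref{vdim}), the terms of (\ref{defI}) have negative cohomological degree for large $d$ and so vanish. The left side of (\ref{graph}) is thus a polynomial in $u$, $q$ and $q^{-1}$.

For the right side, note that the $t_\pm$ are the roots of $t^2-ut-q$ and that $x''(t_\pm)=(2t_\pm-u)/t_\pm^2$. By Lemma~\ref{lm:laplace} and (\ref{RP1}), the coefficients of $\Phi_a^\rho$, $R_a$ and $\sE_{ab}$, as well as $\Phi^\rho_a(0)^{-1}$, are algebraic functions of $(u,q)$. They are regular wherever $q(u^2+4q)\ne0$. Hence (\ref{graph}) continues to $u=0$, $q\ne0$. The flat unit criterion and (\ref{desc}) remain valid there too.

From now on we take $u=0$. Then
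\[
x=t+q/t,\qquad t_\pm=\pm\sqrt q,\qquad (1,h)=1,\qquad(1,1)=(h,h)=0,
\]
and $I^\rho$ is defined by the non-equivariant virtual classes.

\subsection{The spectral curves}

Consider the spectral curve
\begin{equation}\label{curve}
x=t+\frac qt,\qquad dy=t^{\rho-1}dt,\qquad B=\frac{dt\,dt'}{(t-t')^2}.
\end{equation}
Let $W_s^{(g)}dx_1\cdots dx_s$ be the differentials that the topological recursion produces from $B$. We fix signs by taking the recursion kernel
\[
\frac{\frac12\int_{\bar t}^{\,t}B(t_1,\cdot)}{(y(\bar t)-y(t))\,dx(t)},\qquad \bar t=q/t .
\]
For $c=\pm$ put
\[
\sigma_c=\frac{dt}{d\zeta}(t_c),\qquad \xi_c(t)=\frac{\sigma_c}{t-t_c},\qquad r_a^c(z)=\La_a[\xi_c\,dx].
\]
We have $\sigma_c^2=t_c/2$, and $-d\xi_c$ is the value of $B/d\zeta$ at $t_c$.

We use the formula of Eynard \cite{Ey14} and of Dunin-Barkowski, Orantin, Shadrin and Spitz \cite{DOSS}. It applies because $dx$ is meromorphic on a compact curve with simple zeros, at which $dy$ is regular and nonzero. It states that, for $2g-2+s>0$ and $s\ge1$, the function $W_s^{(g)}$ is the integral over $\Mb_{g,s}$ of a graph sum of the shape (\ref{graph}). The vertices, the edges and the $i$th leg have the respective weights
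\begin{equation}\label{DOSS}
\sK\bigl(\La_a[dy]\bigr),\qquad
\frac{\delta_{ab}-\sum_cr^c_a(\psi)\,r^c_b(\psi')}{\psi+\psi'},\qquad
\sum_c\sum_{j\ge0}r_a^c(\psi_i)\,\psi_i^j\,(-\partial_{x_i})^{j+1}\xi_c(t_i).
\end{equation}

\begin{theorem}\label{th:TR}
Let $\rho\in\ZZ$, $s\ge1$ and $2g-2+s>0$, and put $\Xi(t)=(t\,h+q)/(t^2-q)$, a function with values in $H^*(\PP^1)$. The correlation functions of the curve (\ref{curve}) are
\begin{equation}\label{anc}
W_s^{(g)}=\int_{\Mb_{g,s}}I^\rho_{g,s}\Bigl(\dots,\ \sum_{j\ge0}\psi_i^j\,(-\partial_{x_i})^{j+1}\,\Xi(t_i),\ \dots\Bigr).
\end{equation}
Their expansion at $t_1=\dots=t_s=\infty$ is
\begin{equation}\label{stat}
W_s^{(g)}=\sum_{k_1,\dots,k_s\ge1}\ \sum_dq^d\int_{[\Q^\rho_{g,s}(d)]^{\vir}}\ \prod_{i=1}^s\frac{k_i!\,\hp_i^{\,k_i-1}\,\ev_i^*h}{x_i^{k_i+1}} .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lm:laplace}, $\La_a[dy]=\Phi_a^\rho$. So the vertex weights in (\ref{DOSS}) and (\ref{graph}) agree. Since $q=t_c^2$, we have
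\[
\xi_c\,dx=\sigma_c\,\frac{t+t_c}{t^2}\,dt=\sigma_c\Bigl(\frac{dt}{t}+\frac{dt-dx}{t_c}\Bigr).
\]
By Lemma~\ref{lm:laplace} and (\ref{RP1}) it follows that
\[
r_a^c(z)=R_a(\varepsilon_c;z),\qquad\text{where}\quad\varepsilon_c=\sigma_c\,(1+h/t_c).
\]
The vectors $\varepsilon_\pm$ are orthonormal, because $2\sigma_c^2/t_c=1$ and $t_+=-t_-$. So the edge weights agree as well. Finally,
\[
\sum_c\varepsilon_c\,\xi_c(t)=\sum_c\frac{t_c+h}{2(t-t_c)}=\Xi(t).
\]
This matches the legs and proves (\ref{anc}).

Next, (\ref{SP1}) at $u=0$ gives $\sum_\alpha\sS(h,\phi^\alpha;w)\,\phi_\alpha=\sum_{l\ge0}S_l\,w^{-l}$, where
\[
S_{2n}=\frac{q^n}{n!^2}\,h,\qquad S_{2n+1}=\frac{q^{n+1}}{n!\,(n+1)!}\,1 .
\]
By (\ref{desc}), the insertion $\hp^{\,k-1}\ev^*h$ corresponds to the argument
\begin{equation}\label{dict}
\sum_{l+j=k-1}S_l\,\psi^j
\end{equation}
of $I^\rho_{g,s}$. Near $t=\infty$ we have $t-q/t=\sqrt{x^2-4q}$, and therefore
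\[
\Xi=\frac{h}{\sqrt{x^2-4q}}+\frac12\Bigl(\frac{x}{\sqrt{x^2-4q}}-1\Bigr)=\sum_{l\ge0}l!\,S_l\,x^{-l-1}.
\]
Thus the coefficient of $x^{-k-1}$ in $\sum_j\psi^j(-\partial_x)^{j+1}\Xi$ is $k!$ times (\ref{dict}). Substituting this in (\ref{anc}) gives (\ref{stat}).
\end{proof}

\section{Gaussian means and discrete volumes}\label{s:gauss}

We now set $\rho=1$ and $q=1$, and drop $\rho$ from the notation. The spaces $\Q_{g,s}(d)$ are those of the introduction. By (\ref{vdim}), their virtual dimension is
\begin{equation}\label{2E}
2E,\qquad\text{where}\quad E=d+2g-2+s=\deg(L\otimes\omega).
\end{equation}

\subsection{The Gaussian means and their cohomological field theory}

\begin{theorem}\label{th:gauss}
Let $2g-2+s>0$.
\begin{itemize}
\item[(a)] Formula (\ref{main}) holds for all $s\ge1$ and all $k_i\ge1$ with even sum.
\item[(b)] The space $\Q_{g,s}(d)$ is empty for $d<2-2g-s$. For $d=2-2g-s$ it is $\Mb_{g,s}$, and its virtual class is the Euler class of the log tangent bundle. In particular,
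\begin{equation}\label{chi}
\int_{\Mb_{g,s}}I_{g,s}(1,\dots,1)=\chi(\M_{g,s}).
\end{equation}
\item[(c)] The classes $I_{g,s}$ form a CohFT on $H^*(\PP^1)$ with flat unit $h$. It is the CohFT of \cite{ACNP1,ACNP2}, whose basis vectors are $e_0=h$ and $e_1=1$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The curve (\ref{curve}) is now $x=t+1/t$, $y=t$. It is known \cite{Ey04,DMSS} that its correlation functions expand at infinity as
\[
W_s^{(g)}=\sum_{k_i\ge1}\Bigl\langle\prod_i\tr H^{k_i}\Bigr\rangle_g^{\conn}\prod_ix_i^{-k_i-1}.
\]
Compare this with (\ref{stat}). The integrand there has degree $\sum_ik_i$, so by (\ref{2E}) only the value (\ref{faces}) of $d$ contributes.

(b) On each component of $C$ we have $\deg\omega\ge0$, and at least one of $\varphi_0,\varphi_1$ is nonzero. Hence $\deg(L\otimes\omega)\ge0$ on each component, and $E\ge0$.

If $E=0$, this degree vanishes on each component. A bridge would then have $\deg L=0$, contrary to (ii). So $C$ is stable and $L$ is negative on each component. It follows that $\varphi_0=0$ and that $\varphi_1$ is an isomorphism $L\cong\omega^{-1}$. The same holds in families, so $\Q_{g,s}(2-2g-s)=\Mb_{g,s}$.

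In the obstruction theory, the complex of $\varphi_1$ cancels against the automorphisms and deformations of $L$. What remains is the obstruction bundle $R^1\pi_*\omega^{-1}$. By Serre duality it is dual to $\pi_*\bigl(\omega_C^2(\sum p_i)\bigr)$, which is the log cotangent bundle of $\Mb_{g,s}$. The logarithmic Gauss--Bonnet theorem \cite{CMZ,GLN} says that its Euler number is the orbifold Euler characteristic $\chi(\M_{g,s})$. By (\ref{2E}), no other degree contributes to (\ref{chi}).

(c) By (\ref{RP1}) we have $R_a(h;z)=\Phi^1_a(z)$, so $h$ is a flat unit. The CohFT of \cite{ACNP1,ACNP2} is the one that \cite{DOSS} attaches to the curve $x=t+1/t$, $y=t$. In the proof of Theorem~\ref{th:TR} we matched its vertices, edges and legs with those of (\ref{graph}), as cohomology classes. The unit axiom and (\ref{chi}) give the primary potential in genus zero at $t_0h+t_1\cdot1$. It equals
\[
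\tfrac12t_0^2t_1+\sum_{s\ge3}\chi(\M_{0,s})\,\frac{t_1^s}{s!},
\]
which is the prepotential of \cite{ACNP2} in the basis $e_0,e_1$.
\end{proof}

\begin{remark}
The numbers $d$ and $E$ have a direct meaning. A fat graph with $d$ boundary components and $E$ edges defines a Belyi function $f$ with poles of orders $k_i$ at the points $p_i$. The differential $df/f$ has simple poles at the $p_i$, exactly $d$ further poles, and $E$ zeros. It is therefore a point of the space $\Q_{g,s}(d)$ that appears in (\ref{main}).
\end{remark}

\begin{remark}
Summing (\ref{main}) with weight $N^d$ gives the formal genus expansion of the Hermitian one-matrix model with an arbitrary perturbation of the Gaussian potential. For $g\ge2$ the geometry also supplies a term with no insertions. By part (b) and \cite{HZ}, it is
\[
\chi(\M_g)\,N^{2-2g}=\frac{B_{2g}}{2g(2g-2)}\,N^{2-2g}.
\]
This is the familiar contribution of the volume of the unitary group to the free energy. So the Feynman diagrams and the normalization of the integral come from one family of moduli spaces.
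\end{remark}

\subsection{The discrete volumes}

The discrete volumes of \cite{Nor} are related to the means by
\begin{equation}\label{WN}
W_s^{(g)}=\prod_i(-\partial_{x_i})\sum_{P_1,\dots,P_s\ge1}N_{g,s}(P_1,\dots,P_s)\prod_it_i^{-P_i};
\end{equation}
see \cite[Lemma 2]{ACNP2}, where $t=e^\lambda$. Let $h^{[n]}$ denote $1$ for even $n$ and $h$ for odd $n$. Put
\[
b_j(P)=j!\binom{\lfloor(P+j)/2\rfloor}{j}\binom{\lfloor(P+j-1)/2\rfloor}{j}.
\]
On each parity class of $P$, this is a polynomial of degree $2j$.

\begin{theorem}\label{th:volumes}
For $2g-2+s>0$ and $P_i\ge1$,
\begin{equation}\label{Ngs}
N_{g,s}(P_1,\dots,P_s)=\sum_{d}\ \sum_{j_1,\dots,j_s\ge0}\ \int_{[\Q_{g,s}(d)]^{\vir}}\ \prod_{i=1}^sb_{j_i}(P_i)\,\p^*\psi_i^{j_i}\,\ev_i^*h^{[P_i+j_i]} .
\end{equation}
The constant term of the polynomial that gives $N_{g,s}$ for even $P_i$ is the degree of $[\Q_{g,s}(2-2g-s)]^{\vir}$, and it equals $\chi(\M_{g,s})$.
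\end{theorem}

\begin{proof}
We claim that $(-\partial_x)^j\Xi=\sum_{P\ge1}b_j(P)\,h^{[P+j]}\,t^{-P}$. For $j=0$ this is the geometric series. Since $\partial_x=(1-t^{-2})^{-1}\partial_t$, the inductive step amounts to
\[
b_{j+1}(0)=b_{j+1}(1)=0,\qquad b_{j+1}(P+2)-b_{j+1}(P)=(P+1)\,b_j(P+1)\quad(P\ge0).
\]
The two initial values are immediate. For the recursion, put $A=\lfloor(P+j+1)/2\rfloor$ and $A'=\lfloor(P+j)/2\rfloor$, so that $A+A'=P+j$. The left side equals
\[
b_j(P+1)\,\frac{(A+1)(A'+1)-(A-j)(A'-j)}{j+1}=(P+1)\,b_j(P+1).
\]
This proves the claim, and (\ref{Ngs}) follows on comparing (\ref{anc}) with (\ref{WN}).

At $P_i=0$ only the term with all $j_i=0$ survives. The last assertion is then Theorem~\ref{th:gauss}(b).
\end{proof}

The value of the constant term is Norbury's theorem \cite{Nor}, which he proved using the cell decomposition of $\M_{g,s}$. The proof above obtains it from the Gauss--Bonnet formula instead.

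\begin{example}
Take $g=0$, $s=4$ and all $k_i=2$. By (\ref{dict}), each insertion $\hp\,\ev^*h$ corresponds to $\psi h+1$. The descendant integral is therefore
\[
4\int_{\Mb_{0,4}}\psi_1\,I_{0,4}(h,1,1,1)+\int_{\Mb_{0,4}}I_{0,4}(1,1,1,1)=4+\chi(\M_{0,4})=3 .
\]
Here $I_{0,4}(h,1,1,1)=I_{0,3}(1,1,1)=1$, by the unit axiom and (\ref{chi}). This agrees with $\langle(\tr H^2)^4\rangle_0^{\conn}=48=2^4\cdot3$. In the untwisted theory the unit is $1$, the second integral vanishes, and the total is $4$. So the first discrepancy of the kind found in \cite{GPi} is exactly the Euler characteristic of $\M_{0,4}$.
\end{example}

\begin{example}
Take $g=s=1$. By (\ref{graph}) and (\ref{RP1}), the degree zero part of $I_{1,1}(h)$ is $2$. By (\ref{chi}), $\int I_{1,1}(1)=-\frac1{12}$. For $k=4$, formulas (\ref{main}) and (\ref{dict}) give
\[
\langle\tr H^4\rangle_1^{\conn}=4!\int_{\Mb_{1,1}}\Bigl(\psi_1\,I_{1,1}(h)+\tfrac12I_{1,1}(1)\Bigr)=24\Bigl(\frac2{24}-\frac1{24}\Bigr)=1 .
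\]
For even $P$, formula (\ref{Ngs}) gives the known value $N_{1,1}(P)=\frac{P^2}{4}\cdot\frac{2}{24}-\frac1{12}=\frac{P^2-4}{48}$.
\end{example}

\subsection*{Conclusion}

The Gaussian means and the stationary Gromov--Witten invariants of $\PP^1$ are two members of one family of theories, indexed by the power of $\omega$ that twists the target. Our proof of (\ref{main}) passes through localization and the topological recursion. It does not match individual fat graphs with contributions to the virtual class, and it would be interesting to find a proof that does. We expect weighted projective lines to give in the same way the counts of hypermaps and the Hurwitz--Frobenius manifolds $H_{0,(m,n)}$, but we have not proved this. Finding compact moduli spaces for the multi-cut solutions of matrix models also remains open.

\end{document}
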